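\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\title[A short proof of H\"older regularity]{A short proof of H\"older
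regularity for parabolic De Giorgi classes in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Masson and Siljander that locally
bounded functions in the degenerate parabolic De Giorgi classes are locally
H\"older continuous. The space is complete and doubling and supports a weak
$(1,p)$-Poincar\'e inequality. The proof dispenses with DiBenedetto's two
alternatives, works for all $p\ge2$, and does not use the annular decay
property.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the continuity of functions in the parabolic De Giorgi
class. Such a function is only required to satisfy the energy estimates that
hold for the truncations of a solution to
\[
\frac{\partial u}{\partial t}-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0.
\]
These estimates make sense in a metric measure space, and they also hold for
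parabolic quasiminimizers, which need not solve any equation.

Masson and Siljander \cite[Theorem 2.8]{MS} showed that for $p>2$ the locally
bounded members of this class are locally H\"older continuous, if the space is
complete and doubling, supports a weak $(1,p)$-Poincar\'e inequality and has
the annular decay property. We give a simpler proof of their result. It
includes $p=2$ and makes the last assumption unnecessary; see
Theorem~\ref{thm:main}.

The proof in \cite{MS} follows DiBenedetto \cite{DB86,DB93} and splits into two
alternatives. The first needs a De Giorgi iteration, and then another one with
initial data. The second needs a propagation of measure in time, based on
annular decay, a measure shrinking lemma, based on the theorem of Keith and
Zhong \cite{KZ}, and again a De Giorgi iteration. Hwang and Lieberman \cite{HL}
also use two alternatives in the degenerate case. For solutions of equations
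there are other routes. Gianazza, Surnachev and Vespri \cite{GSV}, who avoid
the alternatives, and Liao \cite{Liao20} build on the expansion of positivity
of \cite{DGV}, which comes from an exponential change of variables in the
equation. The recent approach of Li and Zhao \cite{LZ} uses the monotonicity
and homogeneity of the operator. De Giorgi classes with homogeneous energy
estimates, for which no intrinsic scaling is needed, are treated in
\cite{LSU,KMMP,Gue,Liao21}. For quasiminimizers in metric spaces see also
Her\'an \cite{Her}.

Our argument has three steps. We scale $u$ so that $0\le u\le M$, where $M$ is
a large constant, and we may assume that $u\ge M/2$ in half of a certain
cylinder. Let $w=(1-u)_+$.
\begin{enumerate}
\item At some time, $w$ has small $L^2$ mean over a large ball
(Lemma~\ref{lem:slice}).
\item The $L^2$ mean of $w$ over a ball of fixed size is then small at almost
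all later times (Lemma~\ref{lem:forward}).
\item Hence $u\ge1/2$ in the unit cylinder (Lemma~\ref{lem:DG}), and the
oscillation has dropped from $M$ to $M-1/2$.
\end{enumerate}
The usual order is to propagate measure in time first and to shrink it
afterwards. For $p>2$ this is awkward, because a lower level requires a longer
time interval. We shrink first, at a single time, and propagate afterwards
without changing the level. One application of the energy estimate would leave
too large an error for this, but iterating it along dyadic balls makes the
error arbitrarily small.

Since only small quantities are propagated, the constant in front of the
initial term of the energy estimate may be arbitrary, as the definition in
\cite{MS} allows. This matters for the generality of the result: in the arXiv
version of \cite{MS}, the proof of Lemma 5.3 uses that term with constant one.

The tools have well-known sources. Step (3) is De Giorgi's iteration \cite{DG},
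and the passage from one scale to the next is DiBenedetto's intrinsic scaling
\cite{DB86}. Step (1) uses a piecewise linear version of Moser's logarithm
\cite{Mos}. That the gradient of the logarithm can be controlled by summing
energy estimates over the levels was observed in \cite{DBG} and, for
homogeneous parabolic classes, in \cite{Liao21}. Step (2) is an off-diagonal
estimate in the spirit of Gaffney \cite{Gaf}. For $p=2$, Guerand \cite{Gue}
also applies the Poincar\'e inequality on a time slice before propagating the
$L^2$ norm. What we believe to be new is the use of step (2) to join the other
two steps in the degenerate case. No result of \cite{MS} is used.

\section{Preliminaries}

\subsection{Metric measure spaces}
Throughout, $2\le p<\infty$, $(X,d)$ is a complete metric space, and $\mu$ is a
complete Borel measure on $X$ which is doubling:
\[
0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty\qquad\text{for all }x\in X,\ r>0.
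\]
Closed bounded subsets of $X$ are then compact. A barred integral denotes a
mean value, $f_B$ is the mean of $f$ over $B$, and $d\nu=d\mu\,dt$. For
$z=(x,t)$ we write
\[
Q_r(z)=B(x,r)\times(t-r^p,t).
\]
This is the lower half of a ball in the parabolic metric
$\max\{d(x,y),|t-s|^{1/p}\}$, for which $\nu$ is doubling. By the Lebesgue
differentiation theorem \cite[Chapters 1 and 2]{Hei}, a locally integrable $u$
therefore satisfies
\[
\lim_{r\to0}\dashint_{Q_r(z)}|u-u(z)|\,d\nu=0
\]
at $\nu$-almost every $z$. We call these points the \emph{Lebesgue points}
of $u$.

\subsection{Upper gradients and Newtonian spaces}
Let $\Omega\subset X$ be open. A Borel function $g\ge0$ is an upper gradient of
$f$ if its integral along any rectifiable path in $\Omega$ is at least
$|f(x)-f(y)|$, where $x$ and $y$ are the endpoints of the path. The Newtonian
space $N^{1,p}(\Omega)$ consists of the functions in $L^p(\Omega)$ with an
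upper gradient in $L^p(\Omega)$. We write $g_f$ for the minimal $p$-weak upper
gradient of $f$.

We need three facts from \cite[Chapter 2]{BB}. The space
$N^{1,p}_\loc(\Omega)$ is closed under composition with Lipschitz functions and
under multiplication by them. For constants $a$ and $b$ we have
$g_{af+b}=|a|g_f$. Finally, if $f,h\in N^{1,p}_\loc(\Omega)$, then
\begin{equation}\label{eq:local}
g_f=g_h\qquad\mu\text{-almost everywhere in }\{f=h\}.
\end{equation}

\subsection{Poincar\'e's inequality}
We assume that $X$ supports a weak $(1,p)$-Poincar\'e inequality. This means
that, for some $P_0>0$ and $\lambda_0\ge1$,
\[
\dashint_{B(x,r)}|f-f_{B(x,r)}|\,d\mu
\le P_0r\Big(\dashint_{B(x,\lambda_0r)}g_f^p\,d\mu\Big)^{1/p}
\]
for all balls and all $f\in N^{1,p}(X)$. By the Sobolev embedding of Haj\l asz
and Koskela \cite[Theorem 5.1]{HK}, there are $\kappa>p$, $\lambda\ge1$ and
$P>0$, depending only on $p$, $C_\mu$, $P_0$ and $\lambda_0$, such that
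\begin{equation}\label{eq:SP}
\Big(\dashint_{B(x,r)}|f-f_{B(x,r)}|^\kappa\,d\mu\Big)^{1/\kappa}
\le Pr\Big(\dashint_{B(x,\lambda r)}g_f^p\,d\mu\Big)^{1/p}
\end{equation}
for the same balls and functions. The inequality also holds for
$f\in N^{1,p}_\loc(\Omega)$ if $B(x,2\lambda r)\subset\Omega$. To see this,
multiply $f$ by a Lipschitz function which equals $1$ in $B(x,\lambda r)$ and
vanishes outside $B(x,3\lambda r/2)$, and use \eqref{eq:local}.

\subsection{The parabolic De Giorgi class}
Let $I$ be an open interval. The space $L^p_\loc(I;N^{1,p}_\loc(\Omega))$
consists of the $\nu$-measurable functions $u$ such that
$u(\cdot,t)\in N^{1,p}_\loc(\Omega)$ for almost every $t$, and $u$ and $g_u$
belong to $L^p_\loc(\Omega\times I)$. Upper gradients are taken in the space
variable at each fixed time. We write $s_\pm=\max\{\pm s,0\}$. The following is
the class of \cite[Definition 2.6]{MS}.

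\begin{definition}
A function $u\in L^p_\loc(I;N^{1,p}_\loc(\Omega))$ is in the \emph{parabolic
De Giorgi class} with constant $\gamma>0$ if
\begin{equation}\label{eq:E}
\begin{split}
&\esssup_{\tau_1<t<\tau_0}\int_{B(x,\rho_1)}(u-k)_\pm^2\,d\mu
+\int_{\tau_1}^{\tau_0}\!\!\int_{B(x,\rho_1)}g_{(u-k)_\pm}^p\,d\nu\\
&\qquad\le\frac{\gamma}{(\rho_2-\rho_1)^p}
\int_{\tau_2}^{\tau_0}\!\!\int_{B(x,\rho_2)}(u-k)_\pm^p\,d\nu\\
&\qquad\quad+\frac{\gamma}{\tau_1-\tau_2}
\int_{\tau_2}^{\tau_1}\!\!\int_{B(x,\rho_2)}(u-k)_\pm^2\,d\nu
\end{split}
\end{equation}
for both signs, whenever $k\in\R$, $0<\rho_1<\rho_2$, $\tau_2<\tau_1<\tau_0$
and $B(x,\rho_2)\times(\tau_2,\tau_0)\subset\Omega\times I$.
\end{definition}

The numbers $p$, $C_\mu$, $P_0$, $\lambda_0$ and $\gamma$ are called the
\emph{data}. The letter $C$ denotes constants that depend only on the data.

\begin{theorem}\label{thm:main}
Let $2\le p<\infty$, and let $X$ be a complete metric space with a complete
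doubling Borel measure that supports a weak $(1,p)$-Poincar\'e inequality. If
$u$ is locally essentially bounded and belongs to the parabolic De Giorgi class
in $\Omega_T=\Omega\times(0,T)$, then $u$ agrees almost everywhere with a
locally H\"older continuous function in $\Omega_T$. The H\"older exponent with
respect to the parabolic metric depends only on the data.
\end{theorem}

\subsection{Initial setting}
Let $u$ be in the parabolic De Giorgi class, and let $a,\ell>0$ and
$b,t_0\in\R$. Replace the metric $d$ by $d/\ell$, and $u$ by
\begin{equation}\label{eq:scale}
\tilde u(x,t)=\pm\frac{u(x,t_0+a^{2-p}\ell^pt)-b}{a}.
\end{equation}
The change of metric multiplies upper gradients by $\ell$, and it does not
affect the doubling and Poincar\'e constants. Each of the four terms of
\eqref{eq:E} for $u$ is $a^2$ times the corresponding term for $\tilde u$. Thus
$\tilde u$ is in the parabolic De Giorgi class with the same data, and it is
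enough to work at unit scale.

We fix a point $x_0$ and write
\[
B_r=B(x_0,r),\qquad w=(1-u)_+.
\]
The phrase ``$u\ge0$ in $Q$'' will mean that $u$ is in the parabolic De Giorgi
class in a set $\Omega\times I$ containing $Q$, and is nonnegative almost
everywhere in $Q$. In that case $0\le w\le1$, and hence $w^p\le w^2$, almost
everywhere in $Q$.

\section{Estimates for the parabolic De Giorgi class}

We prove the three steps in reverse order, which is the order in which their
constants are chosen. The first lemma is De Giorgi's iteration. We let the
cylinders shrink to a point, so that no cutoff functions are needed.

\begin{lemma}\label{lem:DG}
There is $\eps>0$, depending only on the data, such that if $u\ge0$ in
$B_2\times(-2,0)$ and
\[
\dashint_{B_2\times(-2,0)}w^2\,d\nu\le\eps,
\]
then $u\ge1/2$ almost everywhere in $B_1\times(-1,0)$.
\end{lemma}

\begin{proof}
Let $z=(x,t)\in B_1\times(-1,0)$ be a Lebesgue point of $u$. For $n\ge0$ set
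\[
r_n=(2\lambda)^{-n},\qquad w_n=\big(\tfrac12+2^{-n-1}-u\big)_+,\qquad
Y_n=\dashint_{Q_{r_n}(z)}w_n^2\,d\nu.
\]
Since $Q_1(z)\subset B_2\times(-2,0)$ and $B_2\subset B(x,4)$, we have
$Y_0\le2C_\mu^2\eps$.

Fix $n$, and write $B=B(x,r_{n+1})$, $B'=B(x,\lambda r_{n+1})$ and
$I'=(t-r_{n+1}^p,t)$. Apply \eqref{eq:E} with
$\rho_1=\lambda r_{n+1}=r_n/2$, $\rho_2=r_n$, $\tau_0=t$,
$\tau_1=t-r_{n+1}^p$ and $\tau_2=t-r_n^p$. As $w_n^p\le w_n^2$ and
$\tau_1-\tau_2\ge r_n^p/2$, the right hand side is at most
$C\mu(B(x,r_n))Y_n$. By doubling,
\begin{equation}\label{eq:DG1}
\esssup_{I'}\dashint_Bw_n^2\,d\mu
+r_{n+1}^p\dashint_{B'\times I'}g_{w_n}^p\,d\nu\le CY_n.
\end{equation}
Let $\alpha=1-p/\kappa\in(0,1)$. At almost every time in $I'$, H\"older's
inequality, \eqref{eq:SP} and the bound $((w_n)_B)^p\le(w_n^2)_B$ give
\begin{align*}
\dashint_Bw_n^{p+2\alpha}\,d\mu
&\le\Big(\dashint_Bw_n^\kappa\,d\mu\Big)^{p/\kappa}
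\Big(\dashint_Bw_n^2\,d\mu\Big)^\alpha\\
&\le C\Big(r_{n+1}^p\dashint_{B'}g_{w_n}^p\,d\mu+\dashint_Bw_n^2\,d\mu\Big)
\Big(\dashint_Bw_n^2\,d\mu\Big)^\alpha.
\end{align*}
Where $w_{n+1}>0$ we have $w_n>2^{-n-2}$, so that
$w_{n+1}^2\le(2^{n+2}w_n)^{p+2\alpha}$. Averaging over $I'$ and using
\eqref{eq:DG1}, we obtain
\[
Y_{n+1}\le C_1L^nY_n^{1+\alpha},\qquad L=2^{p+2},
\]
where $C_1$ depends only on the data.

Choose $\eps$ so that $2C_\mu^2\eps=C_1^{-1/\alpha}L^{-1/\alpha^2}$. Induction
gives $Y_n\le L^{-n/\alpha}Y_0$, and so $Y_n\to0$. Since $(1/2-u)_+\le w_n$ and
$z$ is a Lebesgue point, it follows that $(1/2-u(z))_+=0$.
\end{proof}

The next lemma carries smallness at one time to later times.

\begin{lemma}\label{lem:forward}
For every $\eps>0$ there are $r\ge2$ and $\delta>0$, depending only on $\eps$
and the data, such that if $u\ge0$ in $B_r\times(-4,0)$ and
\[
\essinf_{-3<s<-2}\dashint_{B_r}w(x,s)^2\,d\mu<\delta,
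\quad\text{then}\quad
\esssup_{-2<t<0}\dashint_{B_2}w(x,t)^2\,d\mu\le\eps.
\]
\end{lemma}

\begin{proof}
Let $r=2^m$, where the integer $m\ge2$ is chosen below, and set
\[
W_i(t)=\int_{B_{2^i}}w(x,t)^2\,d\mu,\qquad i=1,\dots,m.
\]
By hypothesis $W_m(s)<\delta\mu(B_r)$ for a set of times $s\in(-3,-2)$ of
positive measure. Fix such an $s$ which is a Lebesgue point of every $W_i$, and
let $y_i$ be the essential supremum of $W_i$ over $(s,0)$.

For $1\le i<m$, apply \eqref{eq:E} to $w$ with $\rho_1=2^i$, $\rho_2=2^{i+1}$,
$\tau_0=0$ and $\tau_1=s$, and let $\tau_2\uparrow s$. Since $w^p\le w^2$, this
gives
\[
y_i\le\gamma W_{i+1}(s)+\gamma2^{-ip}\int_s^0W_{i+1}(t)\,dt
\le\gamma\delta\mu(B_r)+3\gamma2^{-ip}y_{i+1}.
\]
We combine these $m-1$ inequalities with
$y_m\le\mu(B_r)\le C_\mu^{m-1}\mu(B_2)$ and obtain
\[
\frac{y_1}{\mu(B_2)}\le A_m\delta+\prod_{i=1}^{m-1}\frac{3\gamma C_\mu}{2^{ip}},
\]
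where $A_m$ depends only on $m$ and the data. The factors of the product tend
to zero as $i\to\infty$, so we can choose $m$ such that the product is at most
$\eps/2$. Then we take $\delta=\eps/(2A_m)$.
\end{proof}

It remains to find a time at which $w$ is small.

\begin{lemma}\label{lem:slice}
Let $r\ge1$ and let $J$ be a positive integer. Suppose that $u\ge0$ in
$B_{2\lambda r}\times(-4,0)$, and that $u\ge2^J$ in at least half of
$B_r\times(-3,-2)$ with respect to $\nu$. Then
\[
\essinf_{-3<s<-2}\dashint_{B_r}w(x,s)^2\,d\mu\le CrJ^{-1+1/p}.
\]
\end{lemma}

\begin{proof}
For $j=1,\dots,J$ set
\[
v_j=2^{1-j}(2^j-u)_+,\qquad E_j(t)=\dashint_{B_{\lambda r}}g_{v_j}(x,t)^p\,d\mu.
\]
Apply \eqref{eq:E} to $(u-k)_-$ with $k=2^j$, $\rho_1=\lambda r$,
$\rho_2=2\lambda r$ and $(\tau_2,\tau_1,\tau_0)=(-4,-3,-2)$. Since
$(u-k)_-\le k$, $k^2\le k^p$ and $\lambda r\ge1$, the right hand side is at
most $3\gamma k^p\mu(B_{2\lambda r})$. Hence
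\begin{equation}\label{eq:Ej}
\int_{-3}^{-2}E_j(t)\,dt\le3\cdot2^p\gamma C_\mu,\qquad j=1,\dots,J.
\end{equation}

Consider the function
\[
v=\frac1J\sum_{j=1}^J\min\{v_j,1\}.
\]
It is nonnegative, equals $1$ where $u\le1$, and vanishes where $u\ge2^J$. In
particular $w^2\le v$. In the set $\{2^{j-1}\le u\le2^j\}$ we have
$v=(J-j+v_j)/J$. Therefore \eqref{eq:local} shows that, at almost every time,
\[
g_v^p\le J^{-p}\sum_{j=1}^Jg_{v_j}^p\qquad\mu\text{-almost everywhere}.
\]

Let $\theta(t)$ be the proportion of $B_r$ in which $u(\cdot,t)\ge2^J$. There
$v=0$, and so $|v-v_{B_r}|=v_{B_r}$. By \eqref{eq:SP}, for almost every
$t\in(-3,-2)$,
\[
\theta(t)\dashint_{B_r}w^2\,d\mu\le\theta(t)\,v_{B_r}
\le\dashint_{B_r}|v-v_{B_r}|\,d\mu
\le\frac{Pr}{J}\Big(\sum_{j=1}^JE_j(t)\Big)^{1/p}.
\]
Integrate this over $(-3,-2)$. By Jensen's inequality and \eqref{eq:Ej}, the
integral of the right hand side is at most $CrJ^{-1+1/p}$. The integral of
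$\theta$ is at least $1/2$ by hypothesis, and the claim follows.
\end{proof}

\section{The reduction of oscillation}

We now fix the constants. Take $\eps$ from Lemma~\ref{lem:DG}, and then $r$ and
$\delta$ from Lemma~\ref{lem:forward}. Finally take $J$ so large that the bound
in Lemma~\ref{lem:slice} is less than $\delta$, and set
\[
R=2\lambda r,\qquad M=2^{J+1}.
\]
All these numbers depend only on the data. Lemmas \ref{lem:slice},
\ref{lem:forward} and \ref{lem:DG}, applied in this order, give the following
expansion of positivity.

\begin{corollary}\label{cor:pos}
If $u\ge0$ in $B_R\times(-4,0)$, and $u\ge M/2$ in at least half of
$B_r\times(-3,-2)$, then $u\ge1/2$ almost everywhere in $B_1\times(-1,0)$.
\end{corollary}

To pass to other scales, for $z_0=(x_0,t_0)$ and $\rho,\omega>0$ we write
\[
Q(z_0;\rho,\omega)=B(x_0,\rho)\times(t_0-\omega^{2-p}\rho^p,t_0).
\]
Since $p\ge2$, these cylinders shrink or stay the same as $\omega$ increases.
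Set
\[
\eta=\frac1{MR},\qquad\sigma=1-\frac1{2M}.
\]

\begin{corollary}\label{cor:osc}
Let $u$ be in the parabolic De Giorgi class in $\Omega_T$, and suppose that
$Q(z_0;\rho,\omega)\subset\Omega_T$. Then
$Q(z_0;\eta\rho,\sigma\omega)\subset Q(z_0;\rho,\omega)$, and
\[
\essosc_{Q(z_0;\rho,\omega)}u\le\omega
\qquad\text{implies}\qquad
\essosc_{Q(z_0;\eta\rho,\sigma\omega)}u\le\sigma\omega.
\]
\end{corollary}

\begin{proof}
Let $a=\omega/M$ and $\ell=\eta\rho$. Then $R\ell\le\rho$, and
\[
4a^{2-p}\ell^p=4M^{-2}R^{-p}\omega^{2-p}\rho^p\le\omega^{2-p}\rho^p.
\]
Thus, under the scaling \eqref{eq:scale}, the cylinder $B_R\times(-4,0)$
corresponds to a subset of $Q(z_0;\rho,\omega)$. The cylinder
$B_1\times(-1,0)$ corresponds to $Q(z_0;\ell,a)$, which contains
$Q(z_0;\eta\rho,\sigma\omega)$ because $a\le\sigma\omega$. This proves the
inclusion.

Assume the oscillation bound. In \eqref{eq:scale} take the plus sign, and let
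$b$ be the essential infimum of $u$ over $Q(z_0;\rho,\omega)$. Then both
$\tilde u$ and $M-\tilde u$ are in the parabolic De Giorgi class and are
nonnegative in $B_R\times(-4,0)$. One of them is at least $M/2$ in at least
half of $B_r\times(-3,-2)$. By Corollary~\ref{cor:pos}, the essential
oscillation of $\tilde u$ over $B_1\times(-1,0)$ is at most $M-1/2$. That of
$u$ over $Q(z_0;\ell,a)$ is therefore at most $a(M-1/2)=\sigma\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\subset\Omega_T$ be compact. Choose an open set $F$ with
$S\subset F\Subset\Omega_T$, a number $\omega>\essosc_Fu$, and then $\rho>0$
such that $Q(z;\rho,\omega)\subset F$ for every $z\in S$. Define
$\beta\in(0,1)$ by $\eta^\beta=\sigma$.

Let $z\in S$. By Corollary~\ref{cor:osc} and induction, the essential
oscillation of $u$ over $Q(z;\eta^n\rho,\sigma^n\omega)$ is at most
$\sigma^n\omega$ for every $n\ge0$. This cylinder contains $Q(z;h,\omega)$ if
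$\eta^{n+1}\rho<h\le\eta^n\rho$. As $\sigma\ge1/2$, we conclude that
\begin{equation}\label{eq:decay}
\essosc_{Q(z;h,\omega)}u\le2\omega\Big(\frac h\rho\Big)^\beta,
\qquad0<h\le\rho.
\end{equation}

Now let $z=(x,t)$ and $z'=(x',t')$ be distinct Lebesgue points of $u$ in $S$,
with $t'\le t$, and set
\[
h=2\max\big\{d(x,x'),\,(\omega^{p-2}(t-t'))^{1/p}\big\}.
\]
For small $s>0$, both $Q_s(z)$ and $Q_s(z')$ lie in $Q(z;h,\omega)$. If
$h\le\rho$, then taking means over these cylinders, letting $s\to0$ and using
\eqref{eq:decay} gives
\[
|u(z)-u(z')|\le2\omega\Big(\frac h\rho\Big)^\beta.
\]
If $h>\rho$, the same bound holds because $|u(z)-u(z')|\le\omega$. The Lebesgue
points have full measure, and so are dense in $\Omega_T$. Since $S$ was
arbitrary, the restriction of $u$ to these points extends to a locally
$\beta$-H\"older continuous function in $\Omega_T$.
\end{proof}

\begin{thebibliography}{99}

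\bibitem{BB} A. Bj\"orn and J. Bj\"orn,
\emph{Nonlinear Potential Theory on Metric Spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{DG} E. De Giorgi,
\emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli
integrali multipli regolari},
Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25--43.

\bibitem{DB86} E. DiBenedetto,
\emph{On the local behaviour of solutions of degenerate parabolic equations
with measurable coefficients},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 487--535.

\bibitem{DB93} E. DiBenedetto,
\emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

\bibitem{DBG} E. DiBenedetto and U. Gianazza,
\emph{Some properties of De Giorgi classes},
Rend. Istit. Mat. Univ. Trieste 48 (2016).

\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri,
\emph{Harnack estimates for quasi-linear degenerate parabolic differential
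equations}, Acta Math. 200 (2008), 181--209.

\bibitem{Gaf} M. P. Gaffney,
\emph{The conservation property of the heat equation on Riemannian manifolds},
Comm. Pure Appl. Math. 12 (1959), 1--11.

\bibitem{GSV} U. Gianazza, M. Surnachev and V. Vespri,
\emph{A new proof of the H\"older continuity of solutions to $p$-Laplace type
parabolic equations}, Adv. Calc. Var. 3 (2010), 263--278.

\bibitem{Gue} J. Guerand,
\emph{Quantitative regularity for parabolic De Giorgi classes},
arXiv:1903.07421.

\bibitem{HK} P. Haj\l asz and P. Koskela,
\emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{Hei} J. Heinonen,
\emph{Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

\bibitem{Her} A. Her\'an,
\emph{H\"older continuity of parabolic quasi-minimizers on metric measure
spaces}, J. Differential Equations 341 (2022), 208--262.

\bibitem{HL} S. Hwang and G. M. Lieberman,
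\emph{H\"older continuity of bounded weak solutions to generalized parabolic
$p$-Laplacian equations I: degenerate case},
Electron. J. Differential Equations 2015, no. 287, 1--32.

\bibitem{KZ} S. Keith and X. Zhong,
\emph{The Poincar\'e inequality is an open ended condition},
Ann. of Math. (2) 167 (2008), 575--599.

\bibitem{KMMP} J. Kinnunen, N. Marola, M. Miranda Jr. and F. Paronetto,
\emph{Harnack's inequality for parabolic De Giorgi classes in metric spaces},
Adv. Differential Equations 17 (2012), 801--832.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type},
American Mathematical Society, Providence, 1968.

\bibitem{LZ} Y. Li and Z. Zhao,
\emph{Local regularity for solutions to singular and degenerate quasilinear
parabolic equations}, arXiv:2610.37538.

\bibitem{Liao20} N. Liao,
\emph{A unified approach to the H\"older regularity of solutions to degenerate
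and singular parabolic equations},
J. Differential Equations 268 (2020), 5704--5750.

\bibitem{Liao21} N. Liao,
\emph{Remarks on parabolic De Giorgi classes},
Ann. Mat. Pura Appl. 200 (2021); arXiv:2004.14324.

\bibitem{MS} M. Masson and J. Siljander,
\emph{H\"older regularity for parabolic De Giorgi classes in metric measure
spaces}, Manuscripta Math. 142 (2013), 187--214. Statement numbers refer to
arXiv:1210.6792.

\bibitem{Mos} J. Moser,
\emph{A new proof of De Giorgi's theorem concerning the regularity problem for
elliptic differential equations},
Comm. Pure Appl. Math. 13 (1960), 457--468.

\end{thebibliography}

\end{document}
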